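\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Om{\Omega}
\def\pa{\partial}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[]{A rigidity theorem on the whole round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Overdetermined PDE, Round sphere, Sign-changing solutions, Rigidity.}
\subjclass{Primary 35R01, 35N25; Secondary: 53C24, 58J05.}

\begin{document}

\begin{abstract}
We classify the domains of the round sphere on which the equation $\Delta u=n\cos(d)$, where $d$ is the distance from a pole, has a solution with zero Dirichlet data and nonzero constant Neumann data. In every dimension they are the geodesic balls about the two poles. Nothing is assumed on the position or the topology of the domain, or on the sign of the solution.
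\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Serrin \cite{Se} proved by the method of moving planes that balls are the only bounded Euclidean domains whose torsion function has constant normal derivative. Weinberger \cite{We} gave a second proof, based on a $P$-function and an integral identity. The result remains true inside a hemisphere \cite{KP,Mo}. It fails on the whole sphere $S^n$, where equatorial bands and some non-radial perturbations of them are counterexamples \cite{FMW}.

This paper concerns another spherical counterpart of the torsion problem,
\begin{equation}\label{pb}
\begin{cases}
\Delta u=n\cos(d) & \textmd{in }\Om\,,\\
u=0 & \textmd{on }\pa\Om\,,\\
\pa_\nu u=c & \textmd{on }\pa\Om\,,
\end{cases}
\end{equation}
where $d$ is the distance from the north pole, $\nu$ is the outward unit normal and $c\neq0$ is a constant. Ciraolo and Vezzoni \cite[Theorem 1.1]{CV} showed by integral identities that, if $\bar\Om$ is contained in the open northern hemisphere $S^n_+$, then $\Om$ is a geodesic ball about the north pole. The problem had also been studied by Molzon \cite[Theorem 2]{Mo}, and $\Om$ is known to be a ball, wherever it lies, as long as $u$ has one sign (see the account in \cite[Section 1.1]{GLS}). Qiu and Xia \cite{QX} used $P$-functions to treat overdetermined problems on domains of $S^n$ which lie in the hemisphere or are star-shaped. Recently Greco, Lucia and Sicbaldi \cite{GLS} dealt with \eqref{pb} without a sign condition on $u$, by comparison with radial solutions, under the hypothesis $S^n_+\subset\Om$.

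Once $\Om$ crosses the equator the right-hand side of \eqref{pb} changes sign, and the maximum principle no longer determines the sign of $u$. This is a serious difficulty, since for sign-changing solutions of semilinear equations Serrin's theorem is false even in $\R^n$ \cite{Ru}. We show that for \eqref{pb} none of the above restrictions is needed.

\begin{theorem}\label{main}
Let $\Om\subsetneq S^n$, $n\geq2$, be a domain of class $C^2$, and let $u\in C^2(\bar\Om)$ solve \eqref{pb} with $c\neq0$. Then $\Om$ is a geodesic ball, centered at the north pole if $c>0$ and at the south pole if $c<0$. Moreover $u=\cos R-\cos(d)$, where $\pa\Om=\{d=R\}$ and $\sin R=|c|$.
\end{theorem}

Since these balls do carry solutions, the classification is complete.

\begin{corollary}
The number of domains of $S^n$ of class $C^2$ on which \eqref{pb} is solvable is two if $0<|c|<1$, one if $|c|=1$, and zero if $|c|>1$.
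\end{corollary}

The condition $\pa_\nu u=c$ cannot be weakened to $|\pa_\nu u|=|c|$ (see remark \ref{sharp}).

Our starting point is the integral method of \cite{CV}. In terms of the harmonic function $v=u+\cos(d)$, the identities of that paper amount to
\begin{equation}\label{basic}
\int_\Om u\left(|\nabla^2v|^2+n|Dv|^2\right)=0\,.
\end{equation}
Writing them through a harmonic function follows Magnanini and Poggesi \cite{MP}. Identity \eqref{basic} settles the problem when $u$ has one sign. In general it only says that the sets $\{u>0\}$ and $\{u<0\}$ give opposite contributions, and the new part of the proof consists in ruling out this balance. For $n=2$ a $P$-function is enough. For $n\geq3$ we bound the contribution of $\{u>0\}$ by means of two gradient estimates, and then use a localized Poho\v{z}aev identity to show that it is too small.

The paper is divided as follows. Section \ref{s_not} fixes the notation and section \ref{s_id} contains the differential identities. In section \ref{s_gen} we derive pointwise and integral estimates for a hypothetical non-radial solution. Section \ref{s_ineq} is devoted to an elementary inequality in three real variables, which is used in section \ref{s_proof} to combine these estimates.

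\section{Notation}\label{s_not}

We write $g$ for the round metric, $X\cdot Y$ for $g(X,Y)$, $D$ for the gradient and $\nabla^2$ for the Hessian. A domain is a connected open set, volume elements are omitted, and $t^\pm=\max\{\pm t,0\}$. We set
$$
z=\cos(d)\,,\qquad h(t)=\sqrt{1-t^2}\,.
$$
Then $|Dz|=h(z)$, $\nabla^2z=-zg$ and $\Delta f(z)=h(z)^2f''(z)-nzf'(z)$. In particular, away from the poles,
\begin{equation}\label{hk}
\Delta\, h(z)^{-k}=k\,h(z)^{-k}+k(k+2-n)z^2h(z)^{-k-2}\,.
\end{equation}

If $\rho$ is the reflection in the equator, then $-u\circ\rho$ solves \eqref{pb} in $\rho(\Om)$ with $-c$ in place of $c$. Hence \emph{we assume from now on that $c>0$}. Given a solution $u$, we put
$$
v=u+z\,,\qquad A=\nabla^2v\,,\qquad q=|Dv|^2\,,\qquad \phi=Dv\cdot Dz\,,\qquad E=|A|^2+nq\,,
$$
and
$$
\theta(t)=\frac{c}{h(t)}\,,\qquad \Om_+=\{u>0\}\,.
$$
The function $v$ is harmonic. The set $\Om_+$, which may be empty, has compact closure in $\Om$ because $c>0$. On $\pa\Om$ we have $v=z$ and $Dv=Dz+c\nu$, so that
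\begin{equation}\label{bdry}
v_\nu=c+z_\nu\,,\qquad \phi=h(z)^2+cz_\nu\,,\qquad q=h(z)^2+2cz_\nu+c^2\,,\qquad |z_\nu|\leq h(z)\,.
\end{equation}

The boundary of $\Om_+$ need not be smooth, and we use the divergence theorem there in the following form. If $Z$ is a $C^1$ vector field near $\bar\Om_+$ and $C\geq0$ is a constant, then
\begin{equation}\label{divthm}
Z\cdot Du\geq-Cu\ \textmd{ in }\Om_+\quad\Longrightarrow\quad\int_{\Om_+}\dv Z\leq0\,.
\end{equation}
Indeed,
$$
\int_{\Om_+}\min\{u/\varepsilon,1\}\dv Z=-\frac1\varepsilon\int_{\{0<u<\varepsilon\}}Z\cdot Du\leq C\,|\{0<u<\varepsilon\}|\,,
$$
and we let $\varepsilon\to0$. In particular $\int_{\Om_+}\dv Z=0$ whenever $|Z|\leq Cu$ in $\Om_+$.

\section{Poho\v{z}aev-type identities on the sphere}\label{s_id}

We have $Dq=2A\,Dv$ and $D\phi=A\,Dz-z\,Dv$. Since $v$ is harmonic and $Ric=(n-1)g$, the tensor $A$ is trace-free and $\dv A=(n-1)Dv$. Therefore
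\begin{equation}\label{bochner}
\Delta q=2|A|^2+2(n-1)q\,,\qquad \Delta\phi=(n-2)\phi\,.
\end{equation}
As in \cite{We,QX}, we use a $P$-function, namely
$$
P=q-2\phi+1-v^2=|Du|^2+z^2-v^2\,.
$$
It equals $c^2$ on $\pa\Om$ and satisfies
\begin{equation}\label{P}
DP=2A\,Du-2u\,Dv\,,\qquad \Delta P=2|A|^2+2(n-2)(q-\phi)\,.
\end{equation}

\begin{proposition}\label{p_id}
The vector fields
$$
X=P\,Dv-u\,Dq\,,\qquad W=2\phi\,Dv-q\,Dz-(1-v^2)Dv
$$
satisfy
\begin{equation}\label{divXW}
\dv X=-2uE\,,\qquad \dv\big(\theta(v)W\big)=qJ\,,
\end{equation}
the second identity holding where $|v|<1$, with
$$
J=J(z,v,\phi)=\theta(v)\left((n-2)z+v+\frac{v\phi}{h(v)^2}\right).
$$
Furthermore, uniformly in $\bar\Om$,
\begin{equation}\label{flux}
X\cdot Du=(q-\phi)|Du|^2+O(|u|)\,,\qquad W\cdot Du=\phi\,|Du|^2+O(|u|)\,,
\end{equation}
and \eqref{basic} holds.
\end{proposition}

\begin{proof}
By \eqref{bochner} and \eqref{P},
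$$
\dv X=2A(Du,Dv)-2uq-2A(Dv,Du)-u\Delta q=-2uE\,.
$$
On $\pa\Om$ we have $X\cdot\nu=c^2v_\nu$, whose integral vanishes. This gives \eqref{basic}.

The formulas for $Dq$ and $D\phi$ yield $\dv(2\phi\,Dv-q\,Dz)=(n-2)zq$, which is the Poho\v{z}aev identity of \cite{CV} applied to $v$. Thus
\begin{equation}\label{W}
\dv W=\big((n-2)z+2v\big)q\,,\qquad W\cdot Dv=\big(\phi-h(v)^2\big)q\,,
\end{equation}
and the second identity in \eqref{divXW} follows from $\theta'(t)=t\,\theta(t)/h(t)^2$.

Finally, $Dv\cdot Du=q-\phi$ and $Dz\cdot Du=\phi-h(z)^2$, whence
$$
X\cdot Du=(q-\phi)P-u\,Dq\cdot Du\,,\qquad W\cdot Du=\phi\,|Du|^2+(v^2-z^2)(q-\phi)\,.
$$
Since $v^2-z^2=u(v+z)$, we obtain \eqref{flux}.
\end{proof}

\section{General estimates for non-radial solutions}\label{s_gen}

Throughout this section $u$ solves \eqref{pb} with $c>0$, and \emph{$v$ is not constant}. We first locate $\Om$ and $\Om_+$ by comparison with radial solutions, in the spirit of \cite{GLS}.

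\begin{proposition}\label{p_loc}
We have $c<1$. Set $b=\sqrt{1-c^2}$ and let $p$ be a minimum point of $z$ on $\pa\Om$. Then $Dz=-h(z)\nu$ and $h(z)>c$ at $p$, and
$$
z,v\geq z(p)>-b\ \textmd{ in }\bar\Om\,,\qquad |z|,|v|\leq b\ \textmd{ in }\bar\Om_+\,.
$$
\end{proposition}

\begin{proof}
The harmonic function $v$ attains its minimum at $p$, so Hopf's lemma gives $c+z_\nu(p)<0$. As $Dz$ is normal to $\pa\Om$ at $p$, we get $Dz=-h(z)\nu$ and $h(z)>c$ there. Hence $c<1$ and $z(p)>-b$. The connected set $\{z<z(p)\}$ does not meet $\pa\Om$ and, since $z_\nu(p)<0$, it contains points outside $\bar\Om$. So it is disjoint from $\bar\Om$.

Let $U(t)=\int_b^t(\theta^n-1)$. Then $U\geq0$ on $[-b,1)$, $U(t)\to+\infty$ as $t\to1$, and $\Delta U(z)=nz$ away from the poles. The maximum principle gives $u\leq U(z)$, so $u\leq0$ on $\Om\cap\{z=b\}$. Being subharmonic in $\Om\cap\{z>b\}$, $u$ is nonpositive there as well. Thus $|z|\leq b$ in $\bar\Om_+$. The same bound holds for $v$, which is harmonic and equals $z$ on $\pa\Om_+$.
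\end{proof}

Next we prove the two gradient estimates.

\begin{proposition}\label{p_grad}
Let $n\geq3$ and $\psi=\frac{9}{16n}\,c^nh(z)^{2-n}$. Then
\begin{align}
\phi&\geq-\tfrac12c^2(v^+)^2 &&\textmd{in }\Om\,,\label{grad1}\\
q-\phi&\leq\theta(z)\phi+2\psi &&\textmd{in }\Om_+\,.\label{grad2}
\end{align}
\end{proposition}

\begin{proof}
The function $\Phi=q-2\phi-c^2(v^+)^2$ is locally $C^{1,1}$ in $\Om$. By \eqref{bochner},
$$
\Delta\Phi\geq(n-2)(q-2\phi)+(n-2c^2)q\geq(n-2)\Phi\quad\textmd{a.e.}
$$
On $\pa\Om$ we have $q-2\phi=c^2-h(z)^2$. This is negative if $-b<z\leq0$ and is at most $c^2z^2$ in any case, so $\Phi\leq0$ on $\pa\Om$. By the maximum principle $\Phi\leq0$ in $\Om$, and \eqref{grad1} follows.

Now let $\sigma=1+\theta(z)$ and $\Psi=q/\sigma-\phi-\psi$. If the north pole belongs to $\bar\Om$, then $\Psi$ tends to $-\infty$ there. Since $n\geq3$, formula \eqref{hk} gives $\Delta\sigma\leq\sigma$ and $\Delta\psi=(n-2)\psi$. Moreover
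$$
\Delta\frac q\sigma=\frac2\sigma\left|A-\frac{Dv\otimes D\sigma}{\sigma}\right|^2+\left(2(n-1)-\frac{\Delta\sigma}{\sigma}\right)\frac q\sigma\geq(n-2)\frac q\sigma\,,
$$
so $\Delta\Psi\geq(n-2)\Psi$. On $\pa\Om$, writing $h=h(z)$, we find from \eqref{bdry} that
$$
\frac q\sigma-\phi=\frac{c(c-h)(h-z_\nu)}{h+c}\,.
$$
This is nonpositive if $h\geq c$. If $s=h/c<1$, it is at most
$$
c^nh^{2-n}\,\frac{2s^{n-1}(1-s)}{1+s}\,,
$$
and with $k=n-\frac32\geq\frac32$ we have
$$
\frac{2s^{n-1}(1-s)}{1+s}\leq s^k(1-s)\leq\frac{(1+1/k)^{-k}}{k+1}\leq\frac{6}{5n}\left(\frac35\right)^{3/2}<\frac{9}{16n}\,.
$$
Hence $\Psi\leq0$ on $\pa\Om$, and therefore in $\Om$. This means $q-\phi\leq\theta(z)\phi+\sigma\psi$. Since $\sigma\leq2$ in $\Om_+$ by proposition \ref{p_loc}, we get \eqref{grad2}.
\end{proof}

The main result of this section is the following pair of integral inequalities.

\begin{proposition}\label{p_int}
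Let $n\geq3$. Then
\begin{equation}\label{int1}
\int_\Om|u|E\leq\int_{\Om_+}q\left(\tfrac98\,v^-\theta(v)-J\right).
\end{equation}
Furthermore, if $S\in C^1(\R)$ is nonnegative and vanishes on $[b,+\infty)$, then
\begin{equation}\label{int2}
0\leq\int_\Om q\left(S(v)J+c\,S'(v)\Big(\frac{\phi}{h(v)}-h(v)+c\Big)\right).
\end{equation}
\end{proposition}

\begin{proof}
The field $Z=\theta(v)W-X+2(\psi\,Du-u\,D\psi)$ is smooth near $\bar\Om_+$. By \eqref{flux} and \eqref{grad2},
$$
Z\cdot Du=\big(\theta(z)\phi+2\psi-q+\phi\big)|Du|^2+O(u)\geq-Cu\quad\textmd{in }\Om_+\,.
$$
So \eqref{basic}, \eqref{divthm} and \eqref{divXW} give
$$
\begin{aligned}
\int_\Om|u|E=2\int_{\Om_+}uE&\leq-\int_{\Om_+}qJ+2\int_{\Om_+}\psi\big((n-2)u-nz\big)\\
&\leq-\int_{\Om_+}qJ+\frac98\,c^n\int_{\Om_+}h(z)^{2-n}(u-z)\,.
\end{aligned}
$$
Let $H$ be a primitive of $t\,h(t)^{-n}$. Since $h(z)^{-n}Dz$ is divergence-free,
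$$
\dv\Big(uz\,h(z)^{-n}Dz+\big(H(v)-H(z)\big)Dv\Big)=h(z)^{2-n}(u-z)+v\,h(v)^{-n}q\,.
$$
The field on the left is $O(u)$ in $\Om_+$, where also $\theta(v)\leq1$. Hence
$$
c^n\int_{\Om_+}h(z)^{2-n}(u-z)=-\int_{\Om_+}v\,\theta(v)^nq\leq\int_{\Om_+}v^-\theta(v)\,q\,,
$$
which proves \eqref{int1}.

By \eqref{divXW} and \eqref{W}, the integrand in \eqref{int2} is the divergence of the field $S(v)\big(\theta(v)W+c^2Dv\big)$. On $\pa\Om$ we have $W\cdot\nu=c\phi$ by \eqref{flux}. In view of \eqref{bdry}, where $S(z)\neq0$ the normal component of this field is
$$
S(z)\,\frac{c^2}{h(z)}\,\big(h(z)+c\big)\big(h(z)+z_\nu\big)\geq0\,,
$$
and \eqref{int2} follows.
\end{proof}

\section{An elementary inequality}\label{s_ineq}

We are going to add a multiple of \eqref{int2} to \eqref{int1} and to compare the resulting integrands, after one more integration by parts. This section supplies the weights. Here $n\geq3$, $0<c<1$, $b=\sqrt{1-c^2}$, and $z,v,\phi$ are real variables. Set
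$$
L=1+\frac{9}{8(n-1)}\,,\qquad a=2\sqrt{\frac{c(1-c)}{n-1}}\,,\qquad \gamma=\frac35\,c(1-c)\,,\qquad \kappa=1-c+\gamma\,.
$$
Note that $a^2\leq\frac1{n-1}\leq\frac12$ and $a^2\leq2c(1-c)<b^2$. Define
$$
T(t)=\Big(1-\frac{|t|}{a}\Big)^+,\qquad S(t)=\frac1a\int_t^{+\infty}T\,,\qquad \tau(t)=-Lc\,S'(t)=\frac{Lc}{a}\,T(t)\,.
$$
Thus $S$ decreases from $1$ to $0$ on $[-a,a]$, and $S(t)+S(-t)=1$. For $v\leq z$ let
$$
\Theta_0(z,v)=\kappa\int_v^z\frac{\tau}{h}\,,\qquad \Theta(z,v)=\min\big\{\Theta_0(z,v),\,1-cS(v)\big\}\,.
$$
We denote by $\Theta_z,\Theta_v$ the partial derivatives of $\Theta_0$ where $\Theta_0\leq1-cS(v)$, and those of $1-cS(v)$ elsewhere. Finally, for $v<z$ and $\delta\in\{0,L-1\}$, let
$$
\begin{aligned}
F_\delta(z,v,\phi)={}&n(z-v)-\big(LS(v)-\delta\big)J(z,v,\phi)-(n-1)\delta\,v^+\theta(v)\\
&+\tau(v)\Big(\frac{\phi}{h(v)}-h(v)+c\Big)\\
&+h(z)^2\Theta_z+\phi\,\Theta_v-nz\,\Theta-\frac{n-1}{n}\,\frac{h(z)^2\Theta^2}{z-v}\,.
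\end{aligned}
$$

\begin{proposition}\label{p_ineq}
Let $-b\leq v<z\leq1$ and $\phi\geq-\frac12c^2v^2$. If $\delta=L-1$ and $v\geq0$, assume also that $\phi\geq0$. Then $F_\delta(z,v,\phi)>0$.
\end{proposition}

\begin{proof}
We write $w=z-v$, $x=z/a$, $y=v/a$, $\Xi=L\theta S$ and
$$
I=\frac1a\int_v^z\frac Th\,,\qquad Q=Q(z,v)=\frac{n-1}{n}\,\frac{h(z)^2\Theta_0^2}{w}\,,
$$
so that $\Theta_0=\kappa LcI$.

\medskip
\noindent\emph{Step 1: numerical bounds.}
Let $\mu=\frac1{n-1}$ and $\lambda=\frac{n-1}{n}L$. Then $L\leq\frac{25}{16}$, $1\leq\lambda\leq\frac{25}{24}$ and
$$
\tfrac{n-2}{n}L\leq1-\tfrac78\mu\leq\sqrt{1-\mu}\leq h(a)\,.
$$
From this and the definition of $a$ we get
\begin{equation}\label{n1}
(n-2)\,\Xi\leq nc\,S\,,\qquad (1-c)\tau=\tfrac\lambda4\,na\,T\qquad\textmd{on }[-a,a]\,.
\end{equation}
For $0\leq s\leq1$ we have $h(as)^2\geq1-s^2/2$, and hence
\begin{equation}\label{n2}
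\frac1{h(as)}\leq1+\frac{s^2}2\,,\qquad \frac{s(1-s)}{h(as)}\leq s-\frac78s^2\leq\frac27\,,\qquad \frac{s(1-s)}{h(as)^2}\leq\frac13\,.
\end{equation}
The function $(1-s)(1+s^2/2)$ is decreasing, and $\int_0^1(1-s)\frac{s^2}2\,ds=\frac1{24}$. So
\begin{equation}\label{n3}
I\leq x-y\,,\qquad I\leq S(v)+\tfrac1{12}\leq\tfrac{13}{12}\,.
\end{equation}
Next, $\kappa=(1-c)(1+\frac35c)$, and for $0<c<1$
$$
c\kappa\leq\tfrac13\,,\qquad c(1+\kappa)\leq1.05\,,\qquad c\big(1+\tfrac32\kappa\big)\leq1.16\,,\qquad \frac{c\kappa^2}{1-c}\leq0.45\,.
$$
In each case the maximum point solves a quadratic equation; the four maxima are $0.329\ldots$, $1.042\ldots$, $1.158\ldots$ and $0.44\ldots$\,. It follows that
\begin{equation}\label{n4}
Lc\big(\tfrac{n-1}n+\kappa\big)\leq1.21\,,\qquad Lc\big(\tfrac{n-2}n+\kappa\big)\leq1.1\,.
\end{equation}
Indeed, the first quantity is at most $\frac{25}{24}c(1+\frac32\kappa)$. The second is at most $c(1-\frac78\mu)+c\kappa(1+\frac98\mu)$, which is affine in $\mu$ and is bounded by $1.1$ at $\mu=0$ and at $\mu=\frac12$. Also
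\begin{equation}\label{n5}
Q=na\,\frac{\lambda^2c\kappa^2}{4(1-c)}\,\frac{h(z)^2I^2}{x-y}\leq\frac{na}8\,\frac{h(z)^2I^2}{x-y}\leq n\min\left\{\frac w8,\ \frac{13a}{96},\ 0.15\,\frac{a^2}{w}\right\}.
\end{equation}

\medskip
\noindent\emph{Step 2: the terms containing $J$.}
Let $M=-(LS(v)-\delta)J-(n-1)\delta v^+\theta(v)$. If $v<0$, then $LS(v)\geq L/2>\delta$, and $1+\phi/h(v)^2>0$ because $h(v)\geq c$. If $v\geq0$, then
$$
\delta\big(J-(n-1)v\theta(v)\big)=\delta\,\theta(v)\Big((n-2)w+\frac{v\phi}{h(v)^2}\Big)\geq0\,.
$$
In both cases
\begin{equation}\label{M}
M\geq-\Xi(v)\Big((n-2)z^++v^++\frac{v^+\phi}{h(v)^2}\Big).
\end{equation}
In particular $F_\delta\geq nw>0$ if $v\geq a$.

\medskip
\noindent\emph{Step 3: the case $v\leq-a$.}
Here $\tau(v)=\Theta_v=0$, $\Theta_z\geq0$ and $0\leq\Theta\leq1-c$. Since $(n-2)L\leq n$, inequality \eqref{M} gives
$$
F_\delta\geq nw-nz^+\big(1+\theta(v)-c\big)-Q\,.
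$$
If $z\leq0$, this is positive by \eqref{n5}. If $0<z\leq1$, we obtain
$$
\frac{F_\delta}{n}\geq|v|-\big(\theta(|v|)-c\big)-0.15\,\frac{a^2}{|v|}\,.
$$
The right-hand side is concave in $|v|\in[a,b]$, so it suffices to check that it is positive at the endpoints. At $|v|=a$ we have $\theta(a)-c\leq1-h(a)\leq a^2<0.71\,a$. At $|v|=b$ we have
$$
b-\big(\theta(b)-c\big)=\frac{2c(1-c)}{b+1-c}\geq\frac{a^2}{2b}\,.
$$

\medskip
\noindent\emph{Step 4: the case $|v|<a$ and $\Theta_0>1-cS(v)$.}
If $y\geq-\frac13$, then $S(v)\leq\frac79$, and \eqref{n3}, \eqref{n4} would give
$$
cS(v)+\Theta_0\leq(c+\kappa Lc)S(v)+\frac{\kappa Lc}{12}\leq1.21\cdot\frac79+\frac{25}{576}<1\,.
$$
Hence $y<-\frac13$. Moreover $x-y\geq I>\frac{1-c}{\kappa Lc}\geq\frac25$. By \eqref{n1} and \eqref{M},
$$
nw+M-nz\Theta\geq n(w-z^+)=n\min\{w,|v|\}\geq\tfrac13\,na\,.
$$
Now $\Theta_z=0$ and $\Theta_v=\tau(v)/L$. We have $\big(\frac1{h(v)}+\frac1L\big)\phi\geq-v^2$, $h(v)\leq1-\frac{v^2}2$ and $\frac{v^2}2\leq(1-c)y^2$. Therefore
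$$
\tau(v)\Big(\frac{\phi}{h(v)}-h(v)+c\Big)+\phi\,\Theta_v\geq-(1-c)\tau(v)(1+y^2)=-\frac\lambda4\,na\,(1-|y|)(1+y^2)\,.
$$
The function $(1-s)(1+s^2)$ is decreasing and equals $\frac{20}{27}$ at $s=\frac13$. With \eqref{n5} we conclude that
$$
\frac{F_\delta}{na}\geq\frac13-\frac{25}{96}\cdot\frac{20}{27}-\frac{13}{96}>0\,.
$$

\medskip
\noindent\emph{Step 5: the case $|v|<a$ and $\Theta_0\leq1-cS(v)$.}
Now $h(z)^2\Theta_z=\kappa h(z)\tau(z)$ and $\Theta_v=-\kappa\tau(v)/h(v)$. After using \eqref{M}, the coefficient of $\phi$ is
$$
K=(1-\kappa)\frac{\tau(v)}{h(v)}-\frac{v^+\Xi(v)}{h(v)^2}\,.
$$
For $0\leq s\leq1$ we have
\begin{equation}\label{Xi}
\Xi(as)=\frac{a(1-s)}{2}\,\frac{\tau(as)}{h(as)}\,.
\end{equation}
Since $a^2/6\leq c/3\leq1-\kappa$, the last inequality in \eqref{n2} shows that $K\geq0$. Thus
$$
K\phi\geq-(1-\kappa)\tau(v)\frac{c^2v^2}{2h(v)}\geq-(1-\kappa)\big(1-h(v)\big)\tau(v)\,.
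$$
Setting $e=\big(h-c+(1-\kappa)(1-h)\big)\tau=(\kappa h-\gamma)\tau$, we obtain $F_\delta\geq G(z,v)$, where
$$
G(z,v)=nw+e(z)-e(v)+\gamma\tau(z)-\Xi(v)\big((n-2)z^++v^+\big)-nz^+\Theta_0-Q\,.
$$
For $z\geq a$ the function $\Theta_0$ does not depend on $z$, and $(n-2)\Xi(v)+n\Theta_0\leq n$ by \eqref{n1}. So $G(z,v)\geq G(a,v)$ in that range, and it is enough to prove that $G>0$ whenever $-a<v<z\leq a$. We distinguish three cases.

\smallskip
(i) Let $z\leq0$. Since $e$ is nondecreasing on $[-a,0]$, we have $G\geq nw-Q>0$.

\smallskip
(ii) Let $v\geq0$. By \eqref{n2} and \eqref{Xi},
$$
(n-1)z\,\Xi(z)\leq\tfrac47\,c(1-c)\,\tau(z)\leq\gamma\tau(z)\,.
$$
Also $\Xi(v)-\Xi(z)\leq LcI$, because $-\Xi'\leq\tau/h$ on $[0,a]$. For $0<s<1$, the bounds \eqref{n2}, $h(as)\leq1-a^2s^2/2$ and $\frac{\kappa a^2}{1-c}\leq2c\kappa\leq\frac23$ give
$$
\begin{aligned}
-e'(as)&=\frac{Lc}{a^2}\Big(\kappa h(as)-\gamma+\kappa a^2\,\frac{s(1-s)}{h(as)}\Big)\\
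&\leq\frac{n\lambda}4\Big(1+\frac{\kappa a^2}{1-c}\Big(s-\frac{11}8s^2\Big)\Big)\leq\frac{25n}{96}\Big(1+\frac23\cdot\frac2{11}\Big)<0.3\,n\,.
\end{aligned}
$$
Together with \eqref{n4} and \eqref{n5}, these estimates yield
$$
\frac{G}{nw}\geq0.7-1.21\,\frac{xI}{x-y}-\frac18\Big(\frac{h(z)I}{x-y}\Big)^2.
$$
The mean of a decreasing function over $[y,x]$ does not exceed its mean over $[0,x]$. We apply this to $(1-s)(1+s^2/2)$ and, using $h(z)\leq h$ on $[v,z]$, to $1-s$. We find
$$
\frac{xI}{x-y}\leq x-\frac{x^2}2+\frac1{24}\,,\qquad \frac{h(z)I}{x-y}\leq1-\frac x2\,.
$$
Hence $G/(nw)\geq0.524-1.085\,x+0.573\,x^2$. This polynomial has negative discriminant, so $G>0$.

\smallskip
(iii) Let $v<0<z$. We compare $G(z,v)$ with $G(z,0)$, which is positive by (ii). Since $e\leq(1-c)\tau$, with equality at $0$, formula \eqref{n1} gives $e(0)-e(v)\geq n|v|/4$. From $S(v)=\frac12+|y|-\frac{y^2}2\leq1$, \eqref{n2} and \eqref{n3} we get
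$$
\Xi(v)-\Xi(0)\leq Lc\,|y|\,,\qquad \Theta_0(z,v)-\Theta_0(z,0)=\Theta_0(0,v)\leq\kappa Lc\,|y|\,.
$$
By the Cauchy--Schwarz inequality and \eqref{n5}, $Q(z,v)\leq Q(z,0)+Q(0,v)\leq Q(z,0)+n|v|/8$. As $z\leq a$, inequality \eqref{n4} now implies
$$
G(z,v)-G(z,0)\geq n|v|\Big(1+\frac14-1.1-\frac18\Big)>0\,,
$$
and the proof is complete.
\end{proof}

\section{Proof of theorem \ref{main}}\label{s_proof}

\begin{proof}[Proof of theorem $\ref{main}$]
Recall that we may take $c>0$. If $v$ is constant, then $\pa\Om$ is contained in a level set $\{d=R\}$ and $u=\cos R-\cos(d)$. So $\Om$ is one of the two balls bounded by this sphere, and $\pa_\nu u=c>0$ forces $\Om=\{d<R\}$ and $\sin R=c$. We assume that $v$ is not constant and reach a contradiction.

\medskip
\noindent\emph{The case $n=2$.}
By \eqref{P}, the function $P$ is subharmonic, and it is constant on $\pa\Om$. Let $p$ be as in proposition \ref{p_loc} and let $\xi$ be a unit tangent vector to $\pa\Om$ at $p$. Then
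$$
0\leq\pa_\nu P=2cA(\nu,\nu)=-2cA(\xi,\xi)\quad\textmd{at }p\,.
$$
Parametrize $\pa\Om$ by arc length, and let $-k\nu$ be its covariant acceleration at $p$. Along this curve $u$ vanishes and $z$ has a minimum at $p$. Differentiating twice, we find at $p$
$$
A(\xi,\xi)+z-kc=0\,,\qquad -z+k\,h(z)\geq0\,.
$$
Hence $0\geq A(\xi,\xi)\geq-z\big(1-c/h(z)\big)$. Since $h(z(p))>c$, we get $z(p)\geq0$. By proposition \ref{p_loc}, $z\geq0$ in $\Om$, and so $u<0$ in $\Om$ by the strong maximum principle. Then \eqref{basic} gives $Dv=0$, a contradiction.

\medskip
\noindent\emph{The case $n\geq3$.}
By proposition \ref{p_loc} we have $c<1$, and we can take $L,S,\tau,\Theta$ as in section \ref{s_ineq}. Extend $\Theta$ to $z<v$ by $\Theta(z,v)=-\Theta(-z,-v)$. The extension is Lipschitz and vanishes for $z=v$. So
$$
Y=\Theta(z,v)\,q\,Dz
$$
is a Lipschitz vector field vanishing on $\pa\Om$, and $\int_\Om\dv Y=0$. The gradients of two $C^1$ functions agree almost everywhere on the set where the functions agree. Therefore, almost everywhere,
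$$
\dv Y=q\big(h(z)^2\Theta_z+\phi\,\Theta_v-nz\Theta\big)+2\Theta\,A(Dv,Dz)\,.
$$
Adding \eqref{int1} to $L$ times \eqref{int2}, we obtain $\int_\Om\mathcal I\leq0$, where
$$
\mathcal I=|u|E+\dv Y+\chi_{\Om_+}\,q\Big(J-\frac98\,v^-\theta(v)\Big)-LS(v)\,qJ+\tau(v)\,q\Big(\frac\phi{h(v)}-h(v)+c\Big)
$$
and $\chi_{\Om_+}$ is the characteristic function of $\Om_+$.

The set $\{u=0\}$ has measure zero, because $u$ is real analytic in $\Om$. Since $A$ is symmetric and trace-free, $A(Dv,Dz)^2\leq\frac{n-1}n|A|^2q\,h(z)^2$. So, where $u\neq0$,
$$
|u|\,|A|^2+2\Theta\,A(Dv,Dz)\geq-\frac{n-1}n\,\frac{h(z)^2\Theta^2}{|u|}\,q\,.
$$
It follows that
$$
\mathcal I\geq q\,F_0(z,v,\phi)\quad\textmd{a.e. in }\{u<0\}\,.
$$
In $\Om_+$ we use the relations
$$
J(z,v,\phi)=-J(-z,-v,\phi)\,,\qquad 1-LS(v)=LS(-v)-(L-1)\,,\qquad \tfrac98=(n-1)(L-1)\,,
$$
and the fact that $\Theta_z$, $\Theta_v$, $z\Theta$, $h$ and $\tau$ are invariant under $(z,v)\mapsto(-z,-v)$. They give
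$$
\mathcal I\geq q\,F_{L-1}(-z,-v,\phi)\quad\textmd{a.e. in }\Om_+\,.
$$
In both regions the hypotheses of proposition \ref{p_ineq} hold by proposition \ref{p_loc} and \eqref{grad1}; in particular $\phi\geq0$ where $-v\geq0$. Hence $\mathcal I\geq0$ almost everywhere, with strict inequality where $q>0$. Since $\int_\Om\mathcal I\leq0$, we conclude that $q=|Dv|^2$ vanishes identically, a contradiction.
\end{proof}

\begin{remark}\label{sharp}{\rm
Theorem \ref{main} fails if one only requires $|\pa_\nu u|$ to be a nonzero constant. Let $\Gamma(t)=\int_0^th^{-n}$ and $0<m<1$. The function
$$
u=\frac{m}{\Gamma(m)}\,\Gamma(z)-z
$$
satisfies $\Delta u=n\cos(d)$ in the band $\{|z|<m\}$ and vanishes on its boundary. Its outward normal derivative on $\{z=\pm m\}$ is $\pm h(m)\big(m\Gamma'(m)/\Gamma(m)-1\big)$, which is nonzero because $\Gamma$ is strictly convex on $(0,1)$.}
\end{remark}

\end{document}
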